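\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\he{{\hat\epsilon}}
\def\C{\mathbb C}
\def\ov{\overline}
\def\wt{\widetilde}
\def\db{\bar\partial}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Log{\operatorname{Log}}
\def\pf{\noindent{\scshape Proof.} }
\def\endpf{\hfill$\Box$\medskip}

\title{\textbf{A direct proof of the realization theorem for generic unfoldings of a parabolic fixed point}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
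Christopher and Rousseau proved that an unfolded Ecalle-Voronin modulus comes from a generic analytic unfolding of a codimension 1 parabolic point exactly when it satisfies a compatibility condition. They build a family ramified in the parameter with the Ahlfors-Bers theorem, and then remove the ramification with the Newlander-Nirenberg theorem.

We give a proof in one step which uses neither theorem. The Fatou coordinates of the unknown family are averaged into a single scalar function of the variable and the parameter. The compatibility condition makes this function the unknown of an integrable semilinear $\db$-system with bounded coefficients, which we solve by a contraction in the supremum norm. The resulting family is unramified by construction and analytic in any extra parameters.
\end{abstract}

\section{Introduction}

By the work of Ecalle \cite{E} and Voronin \cite{V}, a germ $f(z)=z+z^2+o(z^2)$ is determined up to analytic conjugacy by a number $a$ and two transition maps $\Psi^0,\Psi^\infty$ between Fatou coordinates, and these data can be prescribed at will. Marde\v si\'c, Roussarie and Rousseau \cite{MRR} extended the classification to generic unfoldings $f_\eps$. Their modulus is defined on a sector of opening larger than $2\pi$ in $\eps$. For $\eps$ near $\mathbb R^+$ it therefore describes the same map twice, and it can no longer be arbitrary.

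Christopher and Rousseau \cite{CR} found the exact constraint. Each of the two descriptions determines the Glutsyuk modulus \cite{G}, which compares the linearizations at the two fixed points, and the two results must agree. The main theorem of \cite{CR} says that this \emph{compatibility condition} characterizes the realizable moduli.

The hard part is sufficiency, and it is proved there in several stages. The modulus is first realized for each value of the ramified parameter, by gluing spiralling sectors and applying the Ahlfors-Bers theorem. This realization is shown to be analytic in the parameter and continuous at $\eps=0$. Exponential estimates are then carried from the modulus to the realization, to its Glutsyuk coordinates, and to a conjugacy between its two determinations. Finally this conjugacy is used to glue a complex surface, which is completed over $\eps=0$ by the Newlander-Nirenberg theorem. We know of no other proof. The antiholomorphic version in \cite{GR} is deduced from \cite{CR}. For unfoldings of saddle-nodes with an analytic center manifold, Rousseau and Teyssier \cite{RT} avoid the last stage, but they rely on unique normal forms specific to that problem.

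In the proof below there is no ramified realization, and so nothing to compare or to correct. We stay in a bidisc of $(z,\eps)$-space, remove the curves $\eps=0$ and $z^2=\eps$, and cover the rest by four explicit open sets. On each of them we look for a Fatou coordinate of the future family. It is of Glutsyuk type for $\eps$ near $\mathbb R^+$ and of Lavaurs type elsewhere, so no spirals are needed. The modulus prescribes relations between the four functions, and the compatibility condition says that these relations are consistent. An average $F$ of the four functions then determines all of them. They are holomorphic when
$$\db_zF=A(z,\eps,F),\qquad \db_\eps F=B(z,\eps,F),$$
for certain bounded functions $A$ and $B$. No derivative of $F$ appears on the right, so Picard iteration in the supremum norm solves the system. The family is read off from its Fatou coordinates, and it extends to the two removed curves by Riemann's theorem on removable singularities.

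Several ingredients are borrowed. The compatibility condition and the ideas of Section~\ref{sec:comp} come from \cite{CR}. Teyssier \cite{T} realizes the modulus of a single germ by solving for its Fatou coordinates, using a fixed point method related to that of \cite{ST}. Gluing by a partition of unity and then solving a $\db$-problem is classical in this subject \cite{M}. The iteration in Lemma~\ref{lem:solve} is the semilinear case of the integral equation of \cite{NN,NW}; in this case it needs no H\"older estimates, and we prove it in full. What we add is the reduction of the whole realization problem to one such system.

Section~\ref{sec:prelim} recalls from \cite{MRR} how the modulus is defined. Section~\ref{sec:comp} states the compatibility condition, proves that it is necessary, and derives the $1/2$-summability of the modulus. Section~\ref{sec:real} proves that it is sufficient, using only Lemmas~\ref{lem:H} and~\ref{lem:kappa} from Section~\ref{sec:comp}. No result of \cite{CR} is assumed.

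\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We keep the conventions of \cite{CR} where possible.
\begin{itemize}
\item $T_\omega$ is the translation $W\mapsto W+\omega$.
\item $V_{\rho,\delta}=\{\he:0<|\he|<\rho,\ -\delta<\arg\he<2\pi+\delta\}$ is a sector in the universal covering of the punctured $\eps$-plane, and $s=\sqrt\he$. We decrease $\rho$ and $\delta$ freely, and take $\delta<\pi/4$. An index $j=0$ refers to the point $-s$, and $j=\infty$ to the point $s$.
\item The sector $V_G=\{0<|\eps|<\rho,\ |\arg\eps|<\delta\}$ has two lifts in $V_{\rho,\delta}$: $\ov V$ around the argument $0$, and $\wt V$ around $2\pi$. A bar or a tilde on an object indicates the lift used. For $\eps\in V_G$ let $s_0$ be the square root with $\Re s_0>0$, so that $s=s_0$ on $\ov V$ and $s=-s_0$ on $\wt V$. We put $h=\Im(\pi i/s_0)$; then $h\ge 2/|s|$.
\item A quantity is \emph{flat} if it is $O(e^{-b/|s|})$ for some $b>0$.
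\item Given an analytic germ $a=a(\eps)$, we write $v^\sigma$ for the flow at complex time $\sigma$ of
$$v=\frac{z^2-\eps}{1+az}\,\frac{\partial}{\partial z}.$$
The time of $v$ is the multivalued function
\begin{equation}\label{time}
t=Z+\frac a2\log(z^2-\eps),\qquad\text{where}\quad Z=\frac1{2s}\log\frac{z-s}{z+s}.
\end{equation}
A positive turn around $-s$, or a negative turn around $s$, adds $-\pi i/s$ to $Z$. These turns add to $t$, respectively,
$$\alpha^0=-\frac{\pi i}s+\pi ia,\qquad \alpha^\infty=-\frac{\pi i}s-\pi ia .$$
\item $\db_z$ and $\db_\eps$ are the Cauchy-Riemann operators in $z$ and $\eps$.
\item The data may depend analytically on a multi-parameter $\nu$ in a small polydisc. We omit $\nu$ from the notation. All limits and estimates are uniform in $\nu$.
\end{itemize}

\subsection{Fatou coordinates and the unfolded modulus}

\begin{definition}
A triple $(a,\Psi^0,\Psi^\infty)$ is \emph{admissible} if $a(\eps)$ is an analytic germ and the following hold.
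\begin{description}
\item{(i)} $\Psi^0$ and $\Psi^\infty$ are holomorphic in $(W,\he)$ for $\he\in V_{\rho,\delta}$ and, respectively, $\Im W<-Y_0$ and $\Im W>Y_0$. They converge locally uniformly as $\he\to0$.
\item{(ii)} They commute with $T_1$.
\item{(iii)} $\Psi^0(W)-W\to0$ and $\Psi^\infty(W)-W\to-2\pi ia$ as $|\Im W|\to\infty$.
\end{description}
Two triples are \emph{equivalent} if one is obtained from the other by $\Psi^j\mapsto T_\gamma\circ\Psi^j\circ T_{-\gamma}$, where $\gamma(\he)$ is holomorphic and has a finite limit at $0$.
\end{definition}

After increasing $Y_0$, the Schwarz lemma in the variable $e^{\mp2\pi iW}$ gives, uniformly in $\he$,
\begin{equation}\label{schwarz}
\Psi^0(W)=W+O(e^{2\pi\Im W}),\qquad \Psi^\infty(W)=W-2\pi ia+O(e^{-2\pi\Im W}).
\end{equation}
The inverse maps exist on fixed half-planes and satisfy the corresponding estimates.

An analytic family $f_\eps(z)=z+(z^2-\eps)(1+O(z)+O(\eps))$ is \emph{prepared}, with formal invariant $a$, if it has the same multipliers at $\pm s$ as $v^1$. In the $Z$-plane, a small disc around $z=0$ minus the fixed points becomes the complement of a row of holes around the multiples of $\pi i/s$. There $f_\eps$ lifts to a map close to $T_1$. Take a suitably slanted line $\ell^-$ passing between the holes at $0$ and $\pi i/s$, vertical when $\eps<0$, and let $\ell^+=\ell^--\pi i/s$. Let $Q^\pm$ be the union of the orbits which meet the strip between $\ell^\pm$ and its image. The modulus is defined through the following results of \cite{MRR}.
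\begin{description}
\item{(F1)} There are \emph{Fatou coordinates} $\Phi^\pm$ on $Q^\pm$, unique up to additive constants. They conjugate the lift to $T_1$ and identify the orbit space of $Q^\pm$ with $\C/\mathbb Z$. The ends $-i\infty$ and $+i\infty$ correspond to $-s$ and $s$.
\item{(F2)} For some $Y_0$ independent of $\he$, the orbits in $Q^+$ with $|\Im\Phi^+|>Y_0$ lie in $Q^-$. So $\Phi^-\circ(\Phi^+)^{-1}$ defines a map $\Psi^0$ for $\Im W<-Y_0$ and a map $\Psi^\infty$ for $\Im W>Y_0$. We always adjust the constants so that $\Psi^0(W)-W\to0$. The Lavaurs translation is then given by $\Phi^+(Z-\pi i/s)=\Phi^-(Z)+\alpha^0$.
\item{(F3)} Fix a small $z_0<0$, let $Z_0$ be its lift close to $-1/z_0$, and require $\Phi^-(Z_0)=0$. Then $\Phi^\pm$ are holomorphic in $\he\in V_{\rho,\delta}$ and converge locally uniformly to Fatou coordinates of $f_0$ as $\he\to0$. The triple $(a,\Psi^0,\Psi^\infty)$ is admissible.
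\end{description}
The equivalence class of this triple is the \emph{modulus} of the family.

\section{The compatibility condition}\label{sec:comp}

Consider an admissible triple and $\eps\in V_G$. For $j\in\{0,\infty\}$ the \emph{return maps} are
\begin{equation}\label{return}
\ov k^j=\ov\Psi^j\circ T_{\ov\alpha^0}\quad\text{over }\ov V,\qquad\quad
\wt k^j=T_{\wt\alpha^0}\circ\wt\Psi^j\quad\text{over }\wt V.
\end{equation}
Put $y^\infty(W)=\Im W$ and $y^0(W)=h-\Im W$. Let $P^j$ be the half-plane $\{y^j>Y\}$, where $Y$ is a large constant.

\begin{lemma}\label{lem:H}
Over each of $\ov V$ and $\wt V$ there are maps $H^j$ on $P^j$, holomorphic in all variables and commuting with $T_1$, such that
\begin{equation}\label{H}
H^j\circ k^j=T_{\alpha^j}\circ H^j,\qquad H^j=id+O(e^{-2\pi y^j}).
\end{equation}
Any holomorphic solution of this equation on $P^j$ which commutes with $T_1$ differs from $H^j$ by a constant.
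\end{lemma}
\pf Let $k$ be one of $\wt k^\infty$, $(\ov k^\infty)^{-1}$, $\ov k^0$, $(\wt k^0)^{-1}$. By \eqref{schwarz}, $k$ is defined on the corresponding $P^j$ and has the form $T_{\pm\alpha^j}+\Lambda$, with $\Lambda=O(e^{-2\pi y^j})$. It increases $y^j$ by $h+O(1)\geq1$. Hence $H^j=id+\sum_{n\ge0}\Lambda\circ k^n$ converges geometrically and satisfies \eqref{H}. If $H$ is another solution, the derivative of $H\circ(H^j)^{-1}$ is holomorphic with periods $1$ and $\alpha^j$. It is therefore constant, and equal to $1$. \endpf

The two expressions of the Glutsyuk modulus are
$$\ov\Gamma=\ov H^0\circ(\ov H^\infty)^{-1},\qquad \wt\Gamma=\wt H^\infty\circ(\wt H^0)^{-1}.$$
After increasing $Y$, both are defined on the strip $P^0\cap P^\infty$, where
\begin{equation}\label{Gamma}
\Gamma=id+O(e^{-2\pi y^0}+e^{-2\pi y^\infty}).
\end{equation}

\begin{definition}
The triple satisfies the \emph{compatibility condition} if for each $\eps\in V_G$ there is a constant $D'$ such that, on a horizontal strip where both sides are defined,
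\begin{equation}\label{comp}
\wt\Gamma=T_{2\pi ia}\circ\ov\Gamma\circ T_{D'}.
\end{equation}
\end{definition}
This is the condition assumed in the realization theorem of \cite{CR}. No regularity is required of $D'$.

\begin{lemma}\label{lem:kappa}
Under \eqref{comp}, the function $\kappa=D'+2\pi ia$ is holomorphic on $V_G$ and flat.
\end{lemma}
\pf The mean of $\Gamma-id$ over a segment $[W,W+1]$ does not depend on $W$. Taking means in \eqref{comp} gives $\kappa=\int_W^{W+1}(\wt\Gamma-\ov\Gamma)$, which is holomorphic. For $\Im W=h/2$ the integrand is flat by \eqref{Gamma}. \endpf

\begin{theorem}\label{thm:nec}
The modulus of a prepared family has a representative which satisfies the compatibility condition.
\end{theorem}
\pf Start with the representative (F3). Let $\Phi$ stand for $\ov\Phi^-$ over $\ov V$ and for $\wt\Phi^+$ over $\wt V$. In both cases (F2) gives $\Phi(Z-\pi i/s)=k^j(\Phi(Z))$. Iterating $k^j$ or its inverse sends any point of $P^j$ to the end of that half-plane. So an orbit with $\Phi\in P^j$ projects into an orbit of $f_\eps$ which comes arbitrarily close to the fixed point of index $j$. This point is hyperbolic, so the orbit lies in its basin, for $f_\eps$ or for $f_\eps^{-1}$.

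Let $\Theta^j$ be the logarithm of a linearizing coordinate at that point, divided by the logarithm of the multiplier. We regard it as a function of $Z$ and extend it along orbits. It conjugates the lift of $f_\eps$ to $T_1$, and $\Theta^j(Z-\pi i/s)=\Theta^j(Z)+\alpha^j$. By the uniqueness in Lemma~\ref{lem:H}, $H^j\circ\Phi-\Theta^j$ is constant.

Passing from $\ov V$ to $\wt V$ only exchanges the indices of the two fixed points. Hence there are constants $D,D'$ with
$$\wt H^\infty\circ\wt\Phi^+=\ov H^0\circ\ov\Phi^-+D,\qquad
\wt H^0\circ\wt\Phi^+=\ov H^\infty\circ\ov\Phi^--D'.$$
By (F3), all four compositions are defined near $Z=iR$ when $R$ is a large constant and $\eps$ is small. Thus $\wt\Gamma=T_D\circ\ov\Gamma\circ T_{D'}$.

To find $D$, note that $\ov\Phi^-(Z_0)=0$ and $\wt\Phi^+(Z_0+\pi i/s_0)=\wt\alpha^0$. Between these two points the function $\Theta$ of the attracting point increases by $\wt\alpha^\infty$. Therefore
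$$D=\wt H^\infty(\wt\alpha^0)-\wt\alpha^\infty-\ov H^0(0),$$
and $D-2\pi ia$ is holomorphic and flat by \eqref{H}. For $0<\arg\he<2\pi$ put
$$\gamma(\he)=\frac1{2\pi i}\int_0^{\rho/2}\frac{D(x)-2\pi ia(x)}{x-\eps}\,dx .$$
Moving the path extends $\gamma$ to a smaller sector $V_{\rho',\delta'}$, with a limit at $0$ and with $\ov\gamma-\wt\gamma=D-2\pi ia$. Conjugating the triple by $T_\gamma$ replaces $D$ by $D+\wt\gamma-\ov\gamma=2\pi ia$. \endpf

\begin{proposition}
Under \eqref{comp}, the differences $\ov\Psi^j-\wt\Psi^j$ are flat. Hence $\Psi^0$ and $\Psi^\infty$ are $1/2$-summable in $\eps$.
\end{proposition}
\pf Write $\simeq$ for equality up to a flat term. Where $y^\infty$ is large but bounded, \eqref{H} gives
$$\wt\Gamma\simeq T_{2\pi ia}\circ\wt\Psi^\infty,\qquad \ov\Gamma\simeq\ov\Psi^\infty\circ T_{2\pi ia}.$$
Where $y^0$ is large but bounded, it gives
$$\wt\Gamma\simeq T_{\wt\alpha^0}\circ\wt\Psi^0\circ T_{-\wt\alpha^0},\qquad \ov\Gamma\simeq T_{-\ov\alpha^0}\circ\ov\Psi^0\circ T_{\ov\alpha^0}.$$
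Substitute in \eqref{comp}, using $\kappa\simeq0$ and $\ov\alpha^0+\wt\alpha^0=2\pi ia$. We get $\ov\Psi^j\simeq\wt\Psi^j$ on a horizontal line, and then on a half-plane by the maximum principle. By the Ramis-Sibuya theorem \cite{RS}, a bounded holomorphic function on $V_{\rho,\delta}$ whose two determinations have a flat difference admits an asymptotic series, with remainders $O(C^N N!^2|\eps|^N)$ on subsectors. Since the opening exceeds $2\pi$, the function is the $1/2$-sum of this series. \endpf

\section{The realization}\label{sec:real}

The following is the global realization theorem of Christopher and Rousseau (Theorem~5.1 in the 2008 version of \cite{CR}).

\begin{theorem}\label{thm:main}
Let $(a,\Psi^0,\Psi^\infty)$ be an admissible triple which satisfies the compatibility condition. Then there is a germ of prepared analytic family
$$g_\eps(z)=z+(z^2-\eps)(1+O(z)+O(\eps))$$
whose modulus, on some $V_{\rho',\delta'}$, is the class of this triple. If the triple is analytic in $\nu$, so is $g$.
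\end{theorem}

Together with Theorem~\ref{thm:nec}, it describes the moduli space.

\begin{corollary}
A class of admissible triples is the modulus of a prepared family if and only if it has a representative which satisfies \eqref{comp}.
\end{corollary}

For the proof we work on
$$X=\{(z,\eps):|z|<r,\ |\eps|<r^2,\ \eps\neq0,\ z^2\ne\eps\},$$
with $r$ small. The constants in the estimates do not depend on $r$. We put
$$d=\min(|z-s|,|z+s|).$$
The next lemma lets us ignore the logarithmic term in \eqref{time}.

\begin{lemma}\label{lem:cone}
Let $Z'$ be any value of $\frac1{2s}\log\frac{z-s}{z+s}$. Then
\begin{equation}\label{dZ}
2|s|/d\le e^{|2sZ'|}-1.
\end{equation}
Moreover, fix $c>0$ and let $t'=Z'+O(\log(1/d))$. If $r$ is small, then on $X$
$$\pm\Im Z'\ge c|Z'|\quad\Longrightarrow\quad\pm\Im t'\ge\log(1/d).$$
\end{lemma}
\pf The inequality \eqref{dZ} follows from $e^{\pm2sZ'}-1=\mp2s/(z\pm s)$. The function $x\mapsto x^{-1}\log(1+x/d)$ is decreasing, so \eqref{dZ} gives $|Z'|\ge x^{-1}\log(x/d)$ for every $x\ge2|s|$. Hence $|Z'|/\log(1/d)\to\infty$ uniformly as $r\to0$. \endpf

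All the branches of $t$ used below have $\arg(z^2-\eps)$ uniformly bounded, so the lemma applies to them. It turns the error terms of \eqref{schwarz}, \eqref{H} and \eqref{Gamma} into $O(d^{2\pi})$, hence into $O(d^6)$.

\subsection{Four charts and their relations}\label{sec:charts}

From now on $\zeta=\Log\frac{z-s}{z+s}$ and $Z=\zeta/2s$ denote principal values, and $\zeta_0=2s_0Z$ when $\eps\in V_G$. They are holomorphic off the segment $[-s,s]$, and $Z$ does not depend on the sign of $s$. The functions $|\zeta|$, $\Re\zeta$, $|\Im\zeta|$ and $\sin\Im\zeta$ extend continuously across the open segment. The sign of $\Im\zeta$ is that of $\Im(z/s)$, and $|\Im\zeta|>\pi/2$ exactly when $|z|<|s|$. Off the segment, a choice of $\arg z$ selects the branch
\begin{equation}\label{branch}
t=Z+\frac a2\Log(1-\eps/z^2)+a\log z .
\end{equation}

We now define four open subsets of $X$ and attach an unknown to each. The Fatou coordinate on the subset will be a branch of $t$ plus this unknown.

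\medskip\noindent{\bf The Lavaurs charts.}
Let $V_L$ be the sector $\delta/2<\arg\he<2\pi-\delta/2$, identified with its projection, and let $c=\sin(\delta/8)$. For $\eps\in V_L$ put
$$\Pi^\pm=\{\pm\Im(z/s)<0\},\qquad S^C=\{|z|<|s|\},$$
$$S^0=\{|z|>|s|,\ \Im Z<-c|Z|\},\qquad S^\infty=\{|z|>|s|,\ \Im Z>c|Z|\}.$$
The line $\mathbb Rs$ separates $\Pi^+$, on the right, from $\Pi^-$, on the left. The points $\pm s$ cut it into the ray from $-s$, the middle segment, and the ray from $s$. These three pieces lie respectively in the disjoint open sets $S^0$, $S^C$, $S^\infty$. The charts are
$$U^\pm=\Pi^\pm\cup S^0\cup S^C\cup S^\infty .$$
Define $t_+$ on $\Pi^+$ by \eqref{branch} with $\arg(z/s)\in(-\pi,0)$, and $t_-$ on $\Pi^-$ with $\arg(z/s)\in(-2\pi,-\pi)$. Continue them across the three pieces of the line to $U^\pm$. Then $t_--t_+$ equals $0$ on $S^0$, $-\alpha^0$ on $S^C$, and $-2\pi ia$ on $S^\infty$. The unknowns $u^\pm$ on $U^\pm$ are subject to
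\begin{equation}\tag{L}
t_-+u^-=\Psi^j(t_++u^+)\ \text{ on }S^j\ \ (j=0,\infty),\qquad u^-=u^+\ \text{ on }S^C.
\end{equation}

\medskip\noindent{\bf The Glutsyuk charts.}
For $\eps\in V_G$ put
$$O^\pm=\{\pm\Re\zeta_0<|\Im\zeta_0|\}.$$
These two sets cover the part of $X$ over $V_G$. The set $O^\pm$ contains a punctured neighborhood of $\pm s_0$ and misses the ray $\mp s_0(1,\infty)$. Let $\Omega\supset O^+\cap O^-$ be the complement of both rays. Let $\wt\tau$ and $\ov\tau=\wt\tau-2\pi ia$ be the branches of $t$ on $\Omega$ given on the positive imaginary axis by \eqref{branch}, with $\arg z=\pi/2$ and $\arg z=-3\pi/2$ respectively. The unknowns $w^\pm$ on $O^\pm$ are subject to
\begin{equation}\tag{G}
\ov\tau+w^-=\ov\Gamma(\ov\tau+w^+)\quad\text{on }O^+\cap O^- .
\end{equation}

\medskip\noindent{\bf From Lavaurs to Glutsyuk.}
The intersection $V_L\cap V_G$ has one component in $\ov V$ and one in $\wt V$. On each we relabel the Glutsyuk charts by the index of the fixed point they surround, and we translate $t_\pm$, as follows.
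$$\begin{array}{c|c|cc|cc|cc}
&\arg s_0&(O^0,w^0)&(O^\infty,w^\infty)&\tau_+&\tau_-&\kappa^0&\kappa^\infty\\ \hline
\rule{0pt}{13pt}\ov V&(\delta/4,\delta/2)&(O^-,w^-)&(O^+,w^+)&t_+-\alpha^0&t_-&0&0\\
\rule{0pt}{13pt}\wt V&(-\delta/2,-\delta/4)&(O^+,w^+)&(O^-,w^-)&t_+&t_-+\alpha^0&\kappa&0
\end{array}$$
In both rows $\tau_+=\tau_-$ on $S^C$, and on $\Pi^\pm\cup S^C$ the function $\tau_\pm$ coincides with $\tau$, which means $\ov\tau$ in the first row and $\wt\tau$ in the second. By \eqref{return}, the relation (L) on $S^j$ reads
\begin{equation}\label{Lk}
\tau_-+u^-=k^j(\tau_++u^+),\qquad\text{where }\ \tau_-=\tau_++\alpha^j .
\end{equation}
The last relations, for both signs and for $j=0,\infty$, are
\begin{equation}\tag{LG}
w^j=H^j(\tau_\pm+u^\pm)-\tau_\pm+\kappa^j\quad\text{on }O^j\cap(\Pi^\pm\cup S^j\cup S^C).
\end{equation}

For the moment we regard the unknowns as complex numbers, one for each chart containing a given point of $X$.

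\begin{proposition}\label{prop:rel}
For small $r$, the relations {\rm(L), (G), (LG)} are defined for unknowns of modulus less than $5$ and have the following properties.
\begin{description}
\item{(i)} $u^--u^+$ and $w^--w^+$ are $O(d^6)$. Any two unknowns differ by $O(d^6)$ plus a flat term.
\item{(ii)} The relations are consistent. Near each point of $X$, any one of the unknowns present can be chosen freely in the disc of radius $4$. The others are then holomorphic functions of this unknown and of the point.
\item{(iii)} $w^\pm-u^\pm$ is flat on $U^\pm\cap O^\pm\cap\{|\zeta|<1/2\}$.
\end{description}
\end{proposition}
\pf (i) For (L), apply Lemma~\ref{lem:cone} and \eqref{schwarz}. For the other relations we must show that $y^j\geq\log(1/d)$ at the points where $H^j$ is used.

The branch of $Z$ which corresponds to $\tau$ is $Z^\infty=\zeta^*/2s_0$, where $\zeta^*\equiv\zeta_0$ modulo $2\pi i$ and $0<\Im\zeta^*<2\pi$. Put $Z^0=Z^\infty-\pi i/s_0=(\zeta^*-2\pi i)/2s_0$. The definition of $O^\pm$ gives
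$$\begin{array}{lll}
\arg\zeta^*\in(\pi/4,\pi),&\quad\arg(\zeta^*-2\pi i)\in(-\pi,-\pi/4)&\quad\text{on }O^+\cap\Omega,\\[2pt]
\arg\zeta^*\in(0,3\pi/4),&\quad\arg(\zeta^*-2\pi i)\in(-3\pi/4,0)&\quad\text{on }O^-\cap\Omega.
\end{array}$$
We subtract $\arg s_0$, which is less than $\pi/8$ in absolute value, and consider the inequalities
\begin{equation}\label{cones}
\Im Z^\infty\ge c|Z^\infty|,\qquad \Im Z^0\le-c|Z^0|.
\end{equation}
Both hold on $O^+\cap O^-$ for every $\eps\in V_G$. For $\eps\in V_L\cap V_G$, the range of $\arg s_0$ in the table shows that the one of index $j$ holds on all of $O^j\cap\Omega$. Wherever it holds, Lemma~\ref{lem:cone} gives $y^j(\tau)\ge\log(1/d)$. On $S^j$ the two functions $\tau_\pm$ correspond, in some order, to $Z$ and $Z+\pi i/s_0$. So $y^j(\tau_\pm)\ge\log(1/d)$ there too. Now (i) follows from \eqref{H}, \eqref{Gamma} and Lemma~\ref{lem:kappa}.

(ii) By (i), each relation is close to the identity and can be solved in either direction. Only $\eps\in V_L\cap V_G$ needs an argument. For fixed $j$, the two sets in (LG) cover $O^j$, because $O^j$ misses the ray from the other fixed point. Given (L), the two formulas agree on $S^C$ trivially, and on $S^j$ by \eqref{Lk} and \eqref{H}. So (L) and (LG) leave exactly one free unknown.

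It remains to see that they imply (G). On $O^+\cap O^-\subset\Omega$ we have $\tau+w^j-\kappa^j=H^j(W)$ for both $j$, with the same $W=\tau+u^\pm$. Over $\ov V$, eliminating $W$ gives (G). Over $\wt V$ it gives
$$\wt\tau+w^-=\wt\Gamma(\wt\tau+w^+-\kappa)=2\pi ia+\ov\Gamma(\ov\tau+w^+),$$
by the compatibility condition. This is again (G).

(iii) Fix the sign and let $j$ be the index with $O^j=O^\pm$. On $O^j\cap\Pi^\mp$ we have $Z=Z^j$. By \eqref{cones}, this set misses $S^0$ if $j=\infty$, and misses $S^\infty$ if $j=0$. So (LG) with the chosen sign holds on all of $U^\pm\cap O^\pm$.

If $|\zeta|<1/2$, then $d>2|s|$ by \eqref{dZ}, and
$$|\Im t_\pm|\le\frac1{4|s|}+O\Big(\log\frac1{|s|}\Big)\le\frac h4 .$$
By the table, $\tau_\pm=t_\pm$ if $j=0$, and $\tau_\pm=t_\pm+\pi i/s_0+O(1)$ if $j=\infty$. In either case $y^j(\tau_\pm)\ge h/2$, and we conclude by \eqref{H} and Lemma~\ref{lem:kappa}. \endpf

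\subsection{Reduction to a semilinear system}

\noindent{\bf A partition of unity.}
Let $\beta$ be a smooth function of $|\zeta|$ with values in $[0,1]$, equal to $0$ for $|\zeta|\le1/2$ and to $1$ for $|\zeta|\ge1$. Over $V_L$ and $V_G$ respectively, define the smooth functions
$$\xi_L=(1-\beta)\frac{\Re Z}{|Z|}+\beta\sin\Im\zeta,\qquad
\xi_G=(1-\beta)\frac{\Re Z}{|Z|}+\beta\Re\zeta_0 .$$
They coincide where $|\zeta|<1/2$. We claim that
\begin{equation}\label{sub}
\{\pm\xi_L<c/4\}\subset U^\pm,\qquad\{\pm\xi_G<c/4\}\subset O^\pm .
\end{equation}
Outside $U^+$ we have $0<\Im\zeta\le\pi/2$ and $|\Im Z|\le c|Z|$. As $\delta/4<\arg s<\pi-\delta/4$, this forces $|\arg Z|\le\delta/8$ and $\Im\zeta\ge c|\zeta|$. Hence $\xi_L\ge c/\pi$. Outside $O^+$ we have $|\arg\zeta_0|\le\pi/4$ and $|\arg Z|\le3\pi/8$. Hence $\xi_G\ge1/3$. The symmetry $z\mapsto-z$ gives the other two inclusions.

Both functions satisfy
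\begin{equation}\label{der}
\nabla_z\xi=O(d^{-1}),\qquad\nabla_\eps\xi=O(d^{-2}),\qquad\nabla_z\nabla_\eps\xi=O(d^{-3}).
\end{equation}
Indeed, they are invariant under $(z,\eps)\mapsto(xz,x^2\eps)$ for $x>0$, so it is enough to check \eqref{der} on the compact set $|z|+|s|=1$, with $\eps$ in the closed sector. On this set they are smooth away from $z=\pm s$. This includes $\eps=0$, since $Z$ is holomorphic in $(z,\eps)$ for $|\eps|<|z|^2$. Near $z=\pm s$ we have $\beta=1$, and the derivatives of order $n$ are $O(d^{-n})$.

Choose a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,-c/8]$ and to $1$ on $[c/8,\infty)$. Put $\chi_L=\chi(\xi_L)$ and $\chi_G=\chi(\xi_G)$; these also satisfy \eqref{der}. Let $\lambda_L+\lambda_G=1$ be a smooth partition of unity subordinate to $V_L,V_G$ and depending only on $\arg\eps$. Number the charts $U^+,U^-,O^+,O^-$ as $U_1,\dots,U_4$, and their unknowns as $u_1,\dots,u_4$. By \eqref{sub},
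$$(\theta_1,\dots,\theta_4)=\big(\lambda_L(1-\chi_L),\ \lambda_L\chi_L,\ \lambda_G(1-\chi_G),\ \lambda_G\chi_G\big)$$
is a smooth partition of unity on $X$ subordinate to the $U_q$. It depends neither on $r$ nor on $\nu$.

\medskip\noindent{\bf The averaged unknown.}
Put
$$F=\sum_q\theta_qu_q .$$
Locally on $X$, take one unknown $u$ as the free variable of Proposition~\ref{prop:rel}(ii). Then $F$ is holomorphic in $u$, and $F-u$ is uniformly small for $|u|<4$. So we can use $F$ as the free variable instead. This gives smooth functions $u_q(z,\eps,F)$ on $U_q\times\{|F|<2\}$, holomorphic in $F$, which satisfy all the relations. For small $r$ we have $|u_q-F|<1/8$. Define, on $X\times\{|F|<2\}$,
$$A=\sum_q(\db_z\theta_q)u_q,\qquad B=\sum_q(\db_\eps\theta_q)u_q,\qquad M=\sum_q(\db_z\db_\eps\theta_q)u_q .$$

The operators $\db_z$ and $\db_\eps$, taken at fixed $u$, annihilate every $u_q$ and send $F$ to $A$ and $B$. In the variables $(z,\eps,F)$ this says that
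\begin{equation}\label{kill}
(\db_z+A\,\partial_F)u_q=0,\qquad(\db_\eps+B\,\partial_F)u_q=0 .
\end{equation}
Applying the same operators to the sums which define $B$ and $A$, we obtain
\begin{equation}\label{int}
(\db_z+A\,\partial_F)B=M=(\db_\eps+B\,\partial_F)A .
\end{equation}

\begin{lemma}\label{lem:bounded}
The functions $A$, $B$ and $M$ are bounded.
\end{lemma}
\pf They are obtained by differentiating the coefficients in $\lambda_LF_L+\lambda_GF_G$, where
$$F_L=u^++\chi_L(u^--u^+),\qquad F_G=w^++\chi_G(w^--w^+).$$
The terms in which no $\lambda$ is differentiated are $O(d^{-3}d^6)$, by \eqref{der} and Proposition~\ref{prop:rel}(i). The remaining terms occur only over $V_L\cap V_G$. They are the products of $\db_\eps\lambda_G=-\db_\eps\lambda_L=O(|s|^{-2})$ with
$$F_G-F_L\qquad\text{and}\qquad(\db_z\chi_G)(w^--w^+)-(\db_z\chi_L)(u^--u^+).$$
Where $|\zeta|\ge1/2$ we have $|z|<5|s|$, so $d=O(|s|)$. Both expressions are then $O(|s|^5)$ by Proposition~\ref{prop:rel}(i). Where $|\zeta|<1/2$ we have $\chi_L=\chi_G$ and $d>2|s|$. Both expressions are then combinations of $w^+-u^+$ and $w^--u^-$ with coefficients $O(1/|s|)$, and they are flat by Proposition~\ref{prop:rel}(iii). \endpf

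\subsection{Solution of the system}

\begin{lemma}\label{lem:solve}
Let $A,B,M$ be bounded smooth functions on $X\times\{|F|<2\}$, holomorphic in $F$, which satisfy \eqref{int}. After decreasing $r$, there is a continuous function $F=O(r)$ on $X$ such that, in the sense of distributions,
\begin{equation}\label{system}
\db_zF=A(z,\eps,F),\qquad\db_\eps F=B(z,\eps,F).
\end{equation}
If the data are holomorphic in $\nu$, so is $F$.
\end{lemma}
\pf Consider the Cauchy transform
$$\mathcal C_z\phi(z,\eps)=\frac1\pi\iint_{|x|<r}\frac{\phi(x,\eps)}{z-x}\,d\mathrm{Area}(x)$$
and its analogue $\mathcal C_\eps$ on the disc $|\eps|<r^2$. These are commuting operators of norm at most $2r$ on the bounded continuous functions on $X$. They are right inverses of $\db_z$ and $\db_\eps$. If $\phi$ and $\db_z\phi$ are bounded on $X$, then $\db_z\mathcal C_\eps\phi=\mathcal C_\eps\db_z\phi$, and symmetrically. The removed curves contribute nothing to $\db_z\phi$ here, because they can be cut off by functions with gradient $O(1/\eta)$ on sets of volume $O(\eta^2)$.

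Start from $F_0=0$, write $A_n=A(z,\eps,F_n)$ and similarly $B_n$, $M_n$, and set
$$F_{n+1}=\mathcal C_zA_n+\mathcal C_\eps B_n-\mathcal C_z\mathcal C_\eps M_n .$$
By the Cauchy inequalities, the $F$-derivatives of $A,B,M$ are bounded for $|F|\le1$. So for small $r$ this iteration is a contraction of the unit ball, and $F_n$ converges uniformly to a function $F=O(r)$. Each $F_n$ is holomorphic in $\nu$, and hence so is $F$.

Let $e_n=\db_zF_n-A_n$. The function $e_0$ is bounded and continuous. If $e_n$ is too, then the chain rule, justified by mollifying $F_n$, and \eqref{int} give $\db_zB_n=M_n+(\partial_FB)\,e_n$. Therefore
$$e_{n+1}=A_n-A_{n+1}+\mathcal C_\eps\big((\partial_FB)\,e_n\big).$$
So $e_{n+1}$ is bounded and continuous, and $\|e_{n+1}\|\le\|A_n-A_{n+1}\|+\frac12\|e_n\|$ for small $r$. Thus $e_n\to0$ uniformly, which proves the first equation. The second follows by exchanging the roles of $z$ and $\eps$. \endpf

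\subsection{Proof of Theorem~\ref{thm:main}}

Substitute the solution $F$ of Lemma~\ref{lem:solve} in $u_q(z,\eps,F)$. By \eqref{kill} and \eqref{system}, the resulting functions are annihilated by $\db_z$ and $\db_\eps$. We thus have \emph{holomorphic} functions $u_q$ on $U_q$, with $|u_q|<1/4$, which satisfy (L), (G) and (LG). They are also holomorphic in $\nu$.

\medskip\noindent{\bf The family.}
For $(z,\eps)\in X$ with $|z|<r/2$, let $K=\{v^\sigma(z):|\sigma|\le2\}$. Since $|v|=O(rd)$, the set $K$ stays in $X$, and by \eqref{der} the functions $\xi_L,\xi_G$ vary by $O(r)$ on it. By \eqref{sub}, $K$ lies in one of $U^\pm$ if $\eps\in V_L$, and in one of $O^\pm$ if $\eps\in V_G$. When $K\subset U_q$, Rouch\'e's theorem shows that
\begin{equation}\label{abel}
\sigma+u_q(v^\sigma(z))-u_q(z)=1
\end{equation}
has exactly one root in $|\sigma|<2$. The root is simple, hence holomorphic in $(z,\eps,\nu)$.

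Equation \eqref{abel} says that $t+u_q$ increases by $1$ from $z$ to $v^\sigma(z)$. All our relations are given by maps which commute with $T_1$. So two charts give the same root whenever a single relation links them along $K$. This applies to $O^+$ and $O^-$. It also applies to $U^+$ and $U^-$, because $K$ is connected. We obtain one function $\sigma$ over $V_L$ and one over $V_G$. They agree for $z$ near $-r/4$, where $K\subset\Pi^-\cap O^-$, and hence for all $z$ by analytic continuation.

So $\sigma$ is a bounded holomorphic function on $X\cap\{|z|<r/2\}$. By Riemann's theorem it extends across $\eps=0$ and $z^2=\eps$. We define the analytic family
$$g_\eps(z)=v^{\sigma(z,\eps)}(z).$$
For small $\eps\in V_G$, the bounded function $w^+$ extends holomorphically to $s_0$, and \eqref{abel} gives $\sigma(s_0,\eps)=1$. By analytic continuation $\sigma(z,z^2)\equiv1$. Hence $g_\eps=v^1+O((z^2-\eps)^2)$, so the family is prepared, with formal invariant $a$.

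\medskip\noindent{\bf The modulus for $\eps<0$.}
Let $\Phi^\pm$ and $\Psi^j_g$ be the Fatou coordinates and transition maps of $g$, normalized at $z_0$ as in (F3). Take $\eps<0$ small. In the $Z$-plane, $\Pi^\pm$ is the strip $0<\mp\Re Z<\pi/(2|s|)$ minus the hole. We take for $\ell^\pm$ its outer side, which projects into $S^C$.

The function $t_\pm+u^\pm$ is holomorphic across $\ell^\pm$, and increases by $1$ under $g_\eps$. So $\exp(-2\pi i(t_\pm+u^\pm))$ is a nonvanishing holomorphic function on the orbit space $\C^*$ of $Q^\pm$. By Lemma~\ref{lem:cone} it tends to $0$ and $\infty$ at the two ends. It is therefore a monomial in the coordinate $\exp(-2\pi i\Phi^\pm)$. Its degree is $1$, since $\Phi^\pm$ also increases by $1$ under $g_\eps$. Hence $t_\pm+u^\pm=\Phi^\pm+m^\pm$ for some constants $m^\pm$.

An orbit with $|\Im Z|$ large goes from $\ell^+$ to $\ell^-$ through $\Pi^+$ and then $\Pi^-$, and it passes from one to the other inside $S^0$ or $S^\infty$. There (L) gives $\Psi^j=T_{m^-}\circ\Psi_g^j\circ T_{-m^+}$. The normalization of $\Psi^0$ and $\Psi^0_g$ forces $m^+=m^-$. Since $\Phi^-(Z_0)=0$, we have for $\eps<0$
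\begin{equation}\label{final}
\Psi^j=T_m\circ\Psi^j_g\circ T_{-m},\qquad m=t_-(z_0)+u^-(z_0).
\end{equation}

\medskip\noindent{\bf The modulus on the whole sector.}
Here $t_-(z_0)$ is given by \eqref{branch} with $\arg z_0=-\pi$, so it is holomorphic at $\eps=0$. The function $u^-(z_0)$ is holomorphic on $V_L$, and $w^-(z_0)$ on $V_G$. At $z_0$, on the two components of $V_L\cap V_G$, the relation (LG) reads
$$t_-+w^-=\ov H^0(t_-+u^-),\qquad t_-+\wt\alpha^0+w^-=\wt H^\infty(t_-+\wt\alpha^0+u^-).$$
By \eqref{H}, for small $\eps$ these equations can be solved for $u^-$ over all of $\ov V$ and $\wt V$ respectively, with $u^--w^-$ flat. This extends $m$ holomorphically to a sector $V_{\rho',\delta}$.

It remains to see that $m$ has a limit at $0$. At $z_0$ we have $\chi_L=\chi_G=1$ for small $\eps$. So $F=\lambda_Lu^-+\lambda_Gw^-$ there, and $u^-(z_0)-F(z_0,\eps)$ is flat. The function $F(z_0,\cdot)$ is smooth and bounded on a punctured disc, and $\db_\eps F=B$ is bounded. It is thus the sum of the continuous function $\mathcal C_\eps B$ and a bounded holomorphic function, so it has a limit at $0$.

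By the identity theorem, \eqref{final} now holds on all of $V_{\rho',\delta}$. The given triple is therefore equivalent to $(a,\Psi_g^0,\Psi_g^\infty)$. \endpf

\end{document}
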